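\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\RL}{R_{\mathrm{L}}}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\mgu}{mgu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\title{Anick Resolution for Lawvere Theories from\\ Triangular Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

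\begin{document}

\maketitle
\begin{abstract}
Ikebuchi proved that a complete term rewriting system for a Lawvere theory yields a free resolution of its module of K\"ahler differentials, with explicit generators called chains. That proof collapses a bar resolution along two successive Morse matchings. We give a short direct proof. The differential of a chain is defined as the unique cycle with a prescribed leading part, and exactness comes down to inverting a unitriangular map. We also check that the result agrees with Ikebuchi's complex up to sign.
\end{abstract}

\section{Introduction}
This paper gives a direct construction of the Anick resolution for Lawvere theories.
We begin with the history of the problem.

Let \(M\) be a monoid presented by a complete rewriting system.
Anick \cite{anick86} and Kobayashi \cite{kobayashi90} built free resolutions of \(\bbZ\) over \(\bbZ M\) whose generators record overlaps of rules.
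They define the differential and a contracting homotopy together, by induction on leading terms.
Brown \cite{brown92} later obtained such a resolution by collapsing the bar construction, a method that has become part of algebraic discrete Morse theory \cite{joellenbeck05,skoldberg06}.
There are related constructions for shuffle operads \cite{dk13,malbosren} and for quasicategories \cite{henry26}.

In a Lawvere theory \(\bfL\), words are replaced by terms, in which variables may be repeated or discarded.
The roles of \(\bbZ M\) and \(\bbZ\) are played by the enveloping ringoid \(\cU_\bfL\) and the module of K\"ahler differentials \(\Omega_\bfL\), which go back to Jibladze and Pirashvili \cite{jp06}.
From a complete term rewriting system \((\Sigma,R)\), Malbos and Mimram \cite{mm16} constructed a free resolution up to degree three, and Ikebuchi \cite{ikebuchi22} used it to bound the number of axioms of a theory from below.
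Recently, Ikebuchi \cite[Section 5.5]{ikebuchi26} defined \emph{\(n\)-chains} for every \(n\) and proved that, for reduced and complete \(R\), there is an exact sequence
\begin{equation}\label{eqn:resolution}
\dots \to F_2 \xrightarrow{\delta_2} F_1 \xrightarrow{\delta_1} F_0 \xrightarrow{\delta_0} \Omega_\bfL \to 0
\end{equation}
in which \(F_n\) is the free \(\cU_\bfL\)-module on the \(n\)-chains.
For a finite presentation, every \(F_n\) is finitely generated.
The proof, which is the only one we know of, sets up Morse theory over ringoids, constructs a bar resolution, normalizes it with one Morse matching, and collapses the outcome with another.

Our aim is to prove this theorem without any of these four steps.
Over a fixed list of variables, \(F_n\) has a basis consisting of chains followed by substitutions.
We divide this basis into \emph{tight} and \emph{loose} elements, so that the tight ones in degree \(n+1\) correspond bijectively to the loose ones in degree \(n\).
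We then define the differential of a chain \((c,\vec t)\) to be the unique cycle whose loose part is \(\vec t^{\,*}c\).
The block of the differential from tight to loose elements is unitriangular, and inverting it both proves exactness and supplies the next differential.
The argument works for any number of sorts and does not need \(R\) to be reduced.

The degree-by-degree scheme is that of Anick and Kobayashi.
The chains and the factorization at the largest redex in Lemma \ref{lem:bijection} are Ikebuchi's, in the spirit of Brown's matching; we prove all that we use about them.
Our addition is to run the induction modulo tight elements.
For terms, the boundary of a chain can have several summands with the same underlying term (Example \ref{ex:unit}).
Lemma \ref{lem:substitution} shows that these never have to be compared, so the termination order on terms is enough.
The paper is organized as follows.
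\begin{itemize}
	\item In Section 2, we fix notation for Lawvere theories and term rewriting.
	\item In Section 3, we recall modules over ringoids and define \(\cU_\bfL\) and \(\Omega_\bfL\).
	\item In Section 4, we construct the resolution \eqref{eqn:resolution}. This completes the proof of the main result, Theorem \ref{thm:main}.
	\item In Section 5, as a supplement, we identify our complex with the Morse complex of \cite{ikebuchi26} and recover the Morse inequalities.
\end{itemize}

\section{Lawvere theories}

Let \(\Sigma\) be a signature over a set \(S\) of sorts.
A term \emph{over} \(\vec X = X_1\dots X_k \in S^*\) is a term in the variables \(x_1:X_1,\dots,x_k:X_k\), not all of which need occur.
The free Lawvere theory \(\Syn(\Sigma)\) has object set \(S^*\), and its morphisms \(\vec X \to Y_1\dots Y_m\) are the tuples \(\vec t = (t_1,\dots,t_m)\) of terms over \(\vec X\) of sorts \(Y_1,\dots,Y_m\).
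The composite \(\vec t\vec\alpha\) is obtained by substituting \(\alpha_i\) for \(x_i\) in \(\vec t\), and is called an \emph{instance} of \(\vec t\).
Positions in a term \(t\) are finite sequences of positive integers. They form a set \(\Pos(t)\), and \(t|_p\) is the subterm at \(p\).

A \emph{term rewriting system} (TRS) \(R\) is a set of rules \(l \to r\), taken up to renaming of variables, where \(l,r\) have the same sort and every variable of \(r\) occurs in \(l\).
A rewrite step replaces a subterm \(l\vec\alpha\) by \(r\vec\alpha\).
The TRS is \emph{complete} if rewriting is terminating and Church--Rosser.
It is \emph{reduced} if, for each rule \(l\to r\), no other rule rewrites \(l\) and no rule rewrites \(r\).

Throughout, \(R\) is a complete TRS and \(\RL\) is its set of left-hand sides, up to renaming.
By termination, \(\RL\) contains no variable.
Each term is equal modulo \(R\) to exactly one irreducible term, its \emph{normal form}.
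So the Lawvere theory \(\bfL\) presented by \((\Sigma,R)\) has the irreducible tuples as its morphisms, and the composite \(\vec t\star\vec\alpha\) in \(\bfL\) is the normal form of \(\vec t\vec\alpha\).
Juxtaposition always means substitution without rewriting.

For terms over \(\vec X\), write \(u \prec t\) if \(u\) is obtained from \(t\) by one or more steps, each of which is a rewrite step or a passage to a proper subterm.
\begin{lemma}\label{lem:order}
The relation \(\prec\) is a well-founded strict order, and \(u \prec t\) implies \(u\vec\alpha \prec t\vec\alpha\).
\end{lemma}
\begin{proof}
An infinite sequence of steps would contain infinitely many rewrite steps. Putting back the parts discarded by the other steps would give an infinite rewrite sequence.
Both kinds of step are preserved by substitution.
\end{proof}

We call a tuple \(\vec t\) over \(X_1\dots X_k\) \emph{essential} if all of \(x_1,\dots,x_k\) occur in it, with their first occurrences in this order.
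In that case every \(\alpha_i\) appears as a subterm in \(\vec t\vec\alpha\).
Hence \(\vec t\) and \(\vec t\vec\alpha\) determine \(\vec\alpha\), and if \(\vec t\vec\alpha\) is irreducible, then so are \(\vec t\) and \(\vec\alpha\).

We use the existence of most general unifiers \cite[Sections 4.5, 4.6]{baader98} in the following form.
\begin{proposition}\label{prop:mgu}
Let \(u\) be a term over \(\vec Y\) that has a common instance with a term \(l\).
There is a unique essential tuple \(\vec t = \mgu(u,l)\) with codomain \(\vec Y\) such that, for every tuple \(\vec\beta\) with codomain \(\vec Y\),
\[
u\vec\beta \text{ is an instance of } l \iff \vec\beta = \vec t\vec\alpha \text{ for some } \vec\alpha.
\]
If \(x_j\) does not occur in \(u\), then \(t_j\) is a variable.
\end{proposition}
To obtain \(\vec t\), unify \(u\) with a copy of \(l\) in fresh variables, restrict the most general unifier to the variables of \(\vec Y\), and renumber. The unification algorithm respects sorts.

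\section{Ringoids, modules, and K\"ahler differentials}

\subsection{Preliminaries on free modules}

A \emph{ringoid} \(\cR\) is a small category enriched in abelian groups, and a left \emph{\(\cR\)-module} is an additive functor from \(\cR\) to abelian groups \cite{m72}.
Given a set of symbols \(e\), each placed at an object \(o(e)\), the \emph{free module} with this basis is \(\bigoplus_e \cR(o(e),-)\).
Its elements are written uniquely as finite sums \(\sum r_e e\).

Suppose that each basis element \(e\) has a \emph{weight} \(w(e)\) in a fixed well-founded partial order.
We say that \(\sum r_e e\) \emph{has weight \(\preceq T\)} if \(w(e)\preceq T\) whenever \(r_e \neq 0\), and similarly for \(\prec T\).

\begin{lemma}\label{lem:triangular}
Let \(\phi : P \to Q\) be a linear map between free modules with weights, and let \(e \mapsto \bar e\) be a bijection between their bases that preserves objects and weights.
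If \(\phi(e) - \bar e\) has weight \(\prec w(e)\) for all \(e\), then \(\phi\) is an isomorphism and \(\phi^{-1}(\bar e)\) has weight \(\preceq w(e)\).
\end{lemma}
\begin{proof}
By well-founded induction on \(w(e)\), the element \(\bar e = \phi(e) - (\phi(e)-\bar e)\) is the image of an element of weight \(\preceq w(e)\).
For injectivity, let \(z = \sum r_e e \neq 0\) and choose \(e\) of maximal weight among those with \(r_e \ne 0\).
The coefficient of \(\bar e\) in \(\phi(z)\) is \(r_e\), so \(\phi(z)\neq 0\).
\end{proof}

\subsection{The enveloping ringoid}

The next two definitions are those of \cite[Section 4]{ikebuchi26}, which builds on \cite{jp06}.
All tuples in this subsection are irreducible.

For \(\vec X \in S^*\), let \(\cR^{\vec X}\) be the following ringoid.
Its objects are the irreducible terms over \(\vec X\).
It is generated by morphisms \(\partial_i(\omega)_{\vec\sigma} : \sigma_i \to \omega\star\vec\sigma\), for \(\vec\sigma : \vec X \to \vec Y\) and a term \(\omega\) over \(\vec Y\), subject to
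\begin{equation}\label{eqn:chain_rule}
\partial_i(x_j)_{\vec\sigma} = \begin{cases} 1 & (i=j)\\ 0 & (i\neq j),\end{cases}
\qquad
\partial_i(\omega\star\vec\rho)_{\vec\sigma} = \sum_j \partial_j(\omega)_{\vec\rho\star\vec\sigma}\,\partial_i(\rho_j)_{\vec\sigma}.
\end{equation}
Each \(\vec\alpha : \vec X \to \vec Y\) gives an additive functor \(\cR^{\vec Y}\to\cR^{\vec X}\), \(r \mapsto r^{\vec\alpha}\), which sends \(\omega\) to \(\omega\star\vec\alpha\) and \(\partial_i(\omega)_{\vec\sigma}\) to \(\partial_i(\omega)_{\vec\sigma\star\vec\alpha}\).

\begin{definition}
The objects of the \emph{enveloping ringoid} \(\cU_\bfL\) are those of all the \(\cR^{\vec X}\), taken disjointly.
For \(\omega\) over \(\vec Y\) and \(\omega'\) over \(\vec X\), put
\begin{equation}\label{eqn:envelope}
\cU_\bfL(\omega,\omega') = \bigoplus_{\vec\alpha \in \bfL(\vec X,\vec Y)} \cR^{\vec X}(\omega\star\vec\alpha,\omega').
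\end{equation}
An element \(r\) of the summand indexed by \(\vec\alpha\) is written \(r\vec\alpha^*\).
Composition is given by \((q\vec\beta^*)(r\vec\alpha^*) = q\,r^{\vec\beta}(\vec\alpha\star\vec\beta)^*\).
\end{definition}

Thus a \(\cU_\bfL\)-module \(M\) is a family of \(\cR^{\vec X}\)-modules \(M^{\vec X}\) together with additive maps \(\vec\alpha^* : M(\omega)\to M(\omega\star\vec\alpha)\) that satisfy
\begin{equation}\label{eqn:module}
\vec\alpha^*(rz) = r^{\vec\alpha}\,\vec\alpha^*z,\qquad \Id^* = 1,\qquad \vec\beta^*\vec\alpha^* = (\vec\alpha\star\vec\beta)^*.
\end{equation}
Exactness can be checked separately for each \(\vec X\).

\begin{definition}
The \emph{module of K\"ahler differentials} \(\Omega_\bfL\) is the \(\cU_\bfL\)-module with one generator \(d\omega\) at each object \(\omega\) and the relations
\[
\vec\alpha^* d\omega = d(\omega\star\vec\alpha) = \sum_j \partial_j(\omega)_{\vec\alpha}\, d\alpha_j.
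\]
\end{definition}

\begin{lemma}\label{lem:independent}
For \(\vec X = X_1\dots X_k\), the elements \(dx_1,\dots,dx_k\) of \(\Omega_\bfL^{\vec X}\) are linearly independent over \(\cR^{\vec X}\).
\end{lemma}
\begin{proof}
Let \(M^{\vec X}\) be the free \(\cR^{\vec X}\)-module with a basis element \(e_i\) at each \(x_i\), and let \(D\omega = \sum_i \partial_i(\omega)_{\Id}\, e_i\) be the usual total differential.
By \eqref{eqn:chain_rule}, we have \(Dx_i = e_i\) and \(D(\omega\star\vec\alpha) = \sum_j \partial_j(\omega)_{\vec\alpha}D\alpha_j\).
Define \(\vec\alpha^*(re_j) = r^{\vec\alpha}D\alpha_j\).
Then \(\vec\alpha^*D\omega = D(\omega\star\vec\alpha)\), and \eqref{eqn:module} follows by evaluating on the generators \(Dx_j\).
So \(M\) is a \(\cU_\bfL\)-module, and \(d\omega\mapsto D\omega\) defines a linear map \(\Omega_\bfL \to M\) that sends \(dx_i\) to \(e_i\).
\end{proof}

\section{Anick resolution}\label{sec:anick}

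In this section, we recall chains, prove two lemmas on substitutions into them, and construct the resolution.

\subsection{Chains}

A \emph{redex} of a term \(T\) is a pair \((p,l) \in \Pos(T)\times\RL\) such that \(T|_p\) is an instance of \(l\).
There are finitely many, since a term is an instance of only finitely many terms up to renaming.
Fix any total order on \(\RL\).
We compare redexes first by the lexicographic order on positions, in which a proper prefix is smaller, and then by the order on \(\RL\).

If \(T\) is reducible, let \(\bfp(T)\) be its largest redex.
Otherwise, put \(\bfp(T)=0\) if \(T\) is a variable and \(\bfp(T)=1\) if it is not, where \(0<1\) are placed below all redexes.
A redex of \(T\) is also a redex of each instance of \(T\), so
\begin{equation}\label{eqn:monotone}
\bfp(T) \le \bfp(T\vec\alpha).
\end{equation}

\begin{definition}[\cite{ikebuchi26}]
An \emph{\(n\)-chain} is a composable sequence \(c=(t_1,\vec t_2,\dots,\vec t_n)\) of irreducible tuples formed by the rules below. We write \(T_c = t_1\vec t_2\dots\vec t_n\).
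\begin{itemize}
	\item Each sort \(X\) has one \(0\)-chain \(c = ()_X\), for which \(T_c\) is the variable \(x_1\) over \(X\).
	\item A \(1\)-chain consists of an irreducible term \(f(x_1,\dots,x_k)\) over \(X_1\dots X_k\), where \(f : X_1\times\dots\times X_k\to X\) is in \(\Sigma\). We regard it as an extension of \(()_X\).
	\item For an \(n\)-chain \(c\) with \(n\ge 1\) and an irreducible \(\vec t\), the sequence \((c,\vec t)\) is an \((n+1)\)-chain if \(\bfp(T_c) < \bfp(T_c\vec t)\) and the redex \((p,l) = \bfp(T_c\vec t)\) satisfies \(p\in\Pos(T_c)\) and \(\vec t = \mgu(T_c|_p,l)\).
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
\begin{enumerate}
	\item If \(S,\Sigma,R\) are finite, there are finitely many \(n\)-chains for each \(n\).
	\item Let \(R\) be reduced. Leave out each rule of the form \(f(x_1,\dots,x_k)\to r\), together with its symbol \(f\). Then the \(0\)-, \(1\)-, and \(2\)-chains correspond bijectively to the sorts, the remaining symbols, and the remaining rules.
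\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear in degrees \(0\) and \(1\).
In higher degrees, a chain \((c,\vec t)\) is determined by \(c\) and an element of \(\Pos(T_c)\times\RL\), which proves 1.

For a \(2\)-chain \((f,\vec t)\), the position \(p\) is the root because \(\vec t\) is irreducible. So \(f(\vec t)\) is the left-hand side of a remaining rule.
Conversely, write such a left-hand side as \(l = f(\vec t)\) with \(\vec t\) essential.
Since \(R\) is reduced, \(l\) belongs to just one rule, and its only redex is \(l\) itself at the root.
Hence \(f(x_1,\dots,x_k)\) and \(\vec t\) are irreducible, and \((f,\vec t)\) is a \(2\)-chain.
\end{proof}

\subsection{Tight and loose elements}

Let \(F_n\) be the free \(\cU_\bfL\)-module on the \(n\)-chains, with \(c\) placed at the normal form of \(T_c\).
By \eqref{eqn:envelope}, \(F_n^{\vec X}\) is a free \(\cR^{\vec X}\)-module.
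Its basis consists of the elements \(\vec\alpha^*c\), where \(c\) is an \(n\)-chain and \(\vec\alpha\) is an irreducible tuple over \(\vec X\) composable with \(T_c\).
Below, ``basis element'' refers to this basis.

\begin{definition}
The \emph{weight} of \(\vec\alpha^*c\) is the possibly reducible term \(w(\vec\alpha^*c) = T_c\vec\alpha\), and weights are ordered by \(\prec\).
We call \(\vec\alpha^*c\) \emph{tight} if \(\bfp(T_c\vec\alpha) = \bfp(T_c)\), and \emph{loose} if \(\bfp(T_c\vec\alpha) > \bfp(T_c)\).
The tight basis elements span an \(\cR^{\vec X}\)-submodule \(V_n^{\vec X}\subset F_n^{\vec X}\), whose elements we also call tight.
\end{definition}

By \eqref{eqn:monotone}, every basis element is tight or loose, so \(F_n^{\vec X}/V_n^{\vec X}\) is free on the loose ones.
The object at which a basis element lies is the normal form of its weight.

\begin{lemma}\label{lem:bijection}
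The assignment
\[
e = \vec\alpha^*(c,\vec t) \;\longmapsto\; \bar e = (\vec t\vec\alpha)^*c
\]
is a weight-preserving bijection from the tight basis elements of \(F_{n+1}^{\vec X}\) to the loose basis elements of \(F_n^{\vec X}\).
In particular, \(\vec t\vec\alpha\) is irreducible when \(e\) is tight.
\end{lemma}
\begin{proof}
For \(n=0\), both sets are indexed by the irreducible terms \(f(\vec\alpha)\) with \(f\in\Sigma\). Let \(n\ge1\).

Suppose that \(e\) is tight, and put \((p,l) = \bfp(T_c\vec t) = \bfp(T_c\vec t\vec\alpha)\).
We check that each component \(t_j\vec\alpha\) of \(\vec t\vec\alpha\) is irreducible.
If \(x_j\) does not occur in \(T_c|_p\), then \(t_j\) is a variable and \(t_j\vec\alpha\) is a component of \(\vec\alpha\).
Suppose that \(x_j\) does occur.
The term \(T_c|_p\) is not a variable, because \((T_c|_p)\vec t\) is reducible and \(\vec t\) is not.
So \(t_j\vec\alpha\) appears in \(T_c\vec t\vec\alpha\) strictly below \(p\), and a redex in it would be larger than \((p,l)\), which is impossible.
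Thus \(\bar e\) is a basis element. It has the same weight as \(e\), and it is loose since \((p,l) > \bfp(T_c)\).

Conversely, let \(\vec\beta^*c\) be loose and put \((p,l) = \bfp(T_c\vec\beta)\).
Since \(\vec\beta\) is irreducible, \(p \in \Pos(T_c)\).
A tight preimage \(\vec\alpha^*(c,\vec t)\) must have \(\bfp(T_c\vec t) = (p,l)\), which forces \(\vec t = \mgu(T_c|_p,l)\).
For this \(\vec t\), Proposition \ref{prop:mgu} gives a factorization \(\vec\beta = \vec t\vec\alpha\).
As \(\vec t\) is essential, \(\vec\alpha\) is unique and both factors are irreducible.
Finally,
\[
(p,l) \le \bfp(T_c\vec t) \le \bfp(T_c\vec\beta) = (p,l),
\]
so \((c,\vec t)\) is a chain and \(\vec\alpha^*(c,\vec t)\) is tight.
\end{proof}

Substitution can turn a tight element into a loose one. The next lemma gives the control we need.

\begin{lemma}\label{lem:substitution}
Let \(b\) be a basis element of \(F_n^{\vec Y}\) with \(w(b)\preceq T\), and let \(\vec\alpha : \vec X\to\vec Y\) be irreducible.
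\begin{enumerate}
	\item The basis element \(\vec\alpha^*b\) has weight \(\preceq T\vec\alpha\).
	\item If \(b\) is tight and \(\bfp(T\vec\alpha) = \bfp(T)\), then \(\vec\alpha^*b\) is tight or has weight \(\prec T\vec\alpha\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(b = \vec\beta^*c\). Then \(\vec\alpha^*b = (\vec\beta\star\vec\alpha)^*c\), and
\[
w(\vec\alpha^*b) = T_c(\vec\beta\star\vec\alpha) \preceq T_c\vec\beta\vec\alpha = w(b)\vec\alpha \preceq T\vec\alpha.
\]
This proves 1.
If \(w(\vec\alpha^*b) = T\vec\alpha\), then the last inequality is an equality, so \(w(b) = T\) by Lemma \ref{lem:order}.
Under the hypotheses of 2, we then get \(\bfp(w(\vec\alpha^*b)) = \bfp(T\vec\alpha) = \bfp(T) = \bfp(w(b)) = \bfp(T_c)\), so \(\vec\alpha^*b\) is tight.
\end{proof}

\subsection{The differential}

Define \(\delta_0 : F_0 \to \Omega_\bfL\) by \(\delta_0(()_X) = dx_1\).
Then \(\delta_0(t^*()_X) = dt\), so \(\delta_0\) is surjective.

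\begin{theorem}\label{thm:main}
Let \(\bfL\) be the \(S\)-sorted Lawvere theory presented by a complete TRS \((\Sigma,R)\).
There are unique \(\cU_\bfL\)-linear maps \(\delta_{n+1} : F_{n+1}\to F_n\) (\(n\ge0\)) such that \(\delta_n\delta_{n+1}=0\) and
\[
\delta_{n+1}(c,\vec t) - \vec t^{\,*}c \quad\text{is tight for every \((n+1)\)-chain } (c,\vec t).
\]
With these maps, \eqref{eqn:resolution} is a free resolution of \(\Omega_\bfL\).
If \(S,\Sigma,R\) are finite, then every \(F_n\) is finitely generated.
\end{theorem}
\begin{proof}
We construct \(\delta_n\) by induction, along with the following properties for all \(\vec X\).
\begin{description}
	\item[\((A_n)\)] \(\delta_n\) is injective on \(V_n^{\vec X}\).
	\item[\((B_n)\)] For each basis element \(e\) of \(F_n^{\vec X}\), there is a tight \(v\) of weight \(\preceq w(e)\) with \(\delta_n v = \delta_n e\).
\end{description}
The tight basis elements in degree \(0\) are the \(x_i^*()_{X_i}\), so \((A_0)\) is Lemma \ref{lem:independent}.
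Repeated use of \(d(f(\vec\alpha)) = \sum_j\partial_j(f)_{\vec\alpha}\,d\alpha_j\) writes \(dt\) as a combination of the \(dx_i\) with \(x_i\) occurring in \(t\). This is \((B_0)\).

Assume \((A_n)\) and \((B_n)\).
For an \((n+1)\)-chain \((c,\vec t)\), put \(T = T_c\vec t\).
There is exactly one tight \(v\) with \(\delta_nv = \delta_n(\vec t^{\,*}c)\), and it has weight \(\preceq T\).
So the conditions of the theorem hold in this degree if and only if we set
\[
\delta_{n+1}(c,\vec t) = \vec t^{\,*}c - v.
\]
This defines \(\delta_{n+1}\) on the free module \(F_{n+1}\).
On a basis element \(e = \vec\alpha^*(c,\vec t)\), whose weight is \(T\vec\alpha\), we have
\begin{equation}\label{eqn:boundary}
\delta_{n+1}e = (\vec t\star\vec\alpha)^*c - \vec\alpha^*v.
\end{equation}
By Lemma \ref{lem:substitution}(1), \(\delta_{n+1}e\) has weight \(\preceq w(e)\).

Now let \(e\) be tight, that is, \(\bfp(T\vec\alpha) = \bfp(T)\).
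The first summand in \eqref{eqn:boundary} is \(\bar e\) by Lemma \ref{lem:bijection}.
Every loose basis element in \(\vec\alpha^*v\) has weight \(\prec w(e)\) by Lemma \ref{lem:substitution}(2).
Hence Lemma \ref{lem:triangular} applies to the map
\[
\phi : V_{n+1}^{\vec X} \longrightarrow F_n^{\vec X}/V_n^{\vec X}
\]
induced by \(\delta_{n+1}\), and \(\phi\) is an isomorphism. This gives \((A_{n+1})\).

Let \(z\) be an element of \(F_n^{\vec X}\) with \(\delta_nz=0\), and put \(u = \phi^{-1}(z \bmod V_n^{\vec X})\).
Then \(z - \delta_{n+1}u\) is a tight cycle, so \(z = \delta_{n+1}u\) by \((A_n)\).
This proves exactness at \(F_n\).
If \(z = \delta_{n+1}e\) for a basis element \(e\), then \(z\) has weight \(\preceq w(e)\), and so does \(u\) by Lemma \ref{lem:triangular}.
This gives \((B_{n+1})\) and completes the induction.

The last assertion is Lemma \ref{lem:count}(1).
\end{proof}

\begin{remark}
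For reduced \(R\), the bases of \(F_0,F_1,F_2\) are described by Lemma \ref{lem:count}(2).
To have them indexed by all of \(S,\Sigma,R\) even when there are rules \(f(x_1,\dots,x_k)\to r\), add for each such rule a direct summand \(\cU_\bfL(r,-)\xrightarrow{\,1\,}\cU_\bfL(r,-)\) in degrees \(2\) and \(1\).
\end{remark}

\begin{example}\label{ex:unit}
Take the rules \(x+0\to x\) and \(0+x\to x\) with \(x+0 < 0+x\), as in \cite{ikebuchi26}.
The \(2\)-chains are \(c_1 = (+,(x,0))\) and \(c_2 = (+,(0,x))\), and the only \(3\)-chain is \((c_1,0)\).
The relations \eqref{eqn:chain_rule} give \(\partial_1(+)_{(x,0)} = \partial_2(+)_{(0,x)} = 1\).
Writing \(!\) for the empty tuple, we find
\[
\delta_2c_1 = (x,0)^*(+) + \partial_2(+)_{(x,0)}\,{!}^*(0),\qquad
\delta_2c_2 = (0,x)^*(+) + \partial_1(+)_{(0,x)}\,{!}^*(0).
\]
These agree after substituting \(0\) for \(x\), and \(0^*c_2\) is tight. Therefore \(\delta_3(c_1,0) = 0^*c_1 - 0^*c_2\).
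Both summands have weight \(0+0\), but only the first is loose.
\end{example}

\section{Morse matching and Morse inequalities}

The proof of Theorem \ref{thm:main} does not depend on this section, which relates it to the Morse-theoretic statements of \cite{ikebuchi26}.

\subsection{Comparison with the Morse complex}

We recall the normalized bar complex \(B_\bullet\) of \cite{ikebuchi26}, with our essential tuples as representatives modulo permutations of variables.
Its generators, the \emph{cells}, are the \(()_X\) and the composable sequences \(\tau = (t_1,\vec t_2,\dots,\vec t_n)\) of irreducible essential tuples other than identities.
Put \(T_\tau = t_1\vec t_2\dots\vec t_n\).
The differential is \(\delta^B = \sum_{j=0}^n(-1)^jd_j\), where
\begin{align*}
d_0\tau &= \textstyle\sum_k \partial_k(t_1)_{\vec t_2\star\dots\star\vec t_n}(t_{2,k},\vec t_3,\dots,\vec t_n),\\
d_j\tau &= (t_1,\dots,\vec t_j\star\vec t_{j+1},\dots,\vec t_n)\quad(0<j<n),\\
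d_n\tau &= \vec t_n^{\,*}(t_1,\dots,\vec t_{n-1}),
\end{align*}
and \(d_0(t_1) = \sum_k\partial_k(t_1)_{\Id}\,x_k^*()_{X_k}\) for \(n=1\).
A sequence that is not a cell is normalized from left to right.
Each entry is written as an essential tuple followed by an injective renaming \(\vec\pi\), which is moved into the next entry or, at the end, becomes a coefficient \(\vec\pi^*\).
The result is \(0\) if an identity entry appears.

Let \(\tau\) be an \(n\)-cell that is not a chain, and let \(c = (t_1,\dots,\vec t_i)\) be its longest initial chain, so that \(0\le i<n\).
Call \(\tau\) \emph{redundant} if \(\vec t_{i+1}^{\,*}c\) is loose, and \emph{collapsible} if it is tight.
For redundant \(\tau\), Lemma \ref{lem:bijection} gives a unique factorization \(\vec t_{i+1} = \vec s\vec\alpha\) with \((c,\vec s)\) a chain and \(\vec\alpha^*(c,\vec s)\) tight.
Here \(\vec\alpha\) is essential because \(\vec s\) and \(\vec s\vec\alpha\) are, and \(\vec\alpha\neq\Id\) by the choice of \(c\).
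So
\[
\tau^+ = (c,\vec s,\vec\alpha,\vec t_{i+2},\dots,\vec t_n)
\]
is a collapsible cell.
Conversely, a collapsible cell has \(i\geq1\) because \(t_1\) is not a variable, and by the same lemma merging \(\vec t_i\) with \(\vec t_{i+1}\) inverts \(\tau\mapsto\tau^+\).
The pairs \(\tau^+\to\tau\) form the matching \(\cM\) of \cite{ikebuchi26}, and the unmatched cells are the chains.

To say that \(\cM\) is a \emph{Morse matching} means that \(\tau\) has coefficient \(\pm1\) in \(\delta^B\tau^+\), and that passing from \(\tau\) to another redundant cell in \(\delta^B\tau^+\) cannot be repeated forever.
The Morse differential, a sum over alternating paths, is then \(\delta^\cM = \theta\delta^B\).
Here \(\theta : B_n\to F_n\) is the linear map that fixes chains, kills collapsible cells, and is defined recursively on redundant cells by \(\theta\delta^B\tau^+=0\).

\begin{proposition}
\(\cM\) is a Morse matching, and \(\delta_n^\cM = (-1)^n\delta_n\) for \(n\geq1\).
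\end{proposition}
\begin{proof}
Let \(\tau = d_{i+1}\tau^+\) be redundant as above.
A cell in \(d_j\tau^+\) with \(j>i+2\) begins with \((c,\vec s,\vec\alpha)\), so it is collapsible.
The last face is either of this kind or is the tight element \(\vec\alpha^*(c,\vec s)\).
So, if a redundant cell \(\sigma\) occurs in \(d_j\tau^+\) with \(j\neq i+1\), then \(j\le\min(i+2,n)\).

If \(j=0\), or if forming \(d_j\tau^+\) involves rewriting, then \(T_\sigma\vec\pi\prec T_\tau\) for an injective renaming \(\vec\pi\).
Otherwise \(T_\sigma = T_\tau\), and we consider the sequence \((p_1,\dots,p_n)\) of \(\tau\), where \(p_k = \bfp(t_1\dots\vec t_k)\).
We have \(p_1<\dots<p_{i+1}\).
The sequence of \(\sigma\) arises by repeating \(p_{i+1}\) and then deleting the \(j\)-th entry.
For \(j\le i\), it is lexicographically larger.
For \(j=i+2\), it is unchanged and \(\sigma\) has a longer initial chain.
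For fixed \(T_\tau\) and \(n\), these data take finitely many values.
Together with Lemma \ref{lem:order}, this shows that the passage from \(\tau\) to \(\sigma\) is well-founded.
In particular \(\sigma\neq\tau\), so the coefficient of \(\tau\) is \((-1)^{i+1}\), and \(\cM\) is a Morse matching.

Every face of a cell other than the last is a sum of elements \(r\vec\pi^*\sigma\), with \(\sigma\) a cell, \(r\) in \(\cR^{\vec X}\), and \(\vec\pi\) an injective renaming.
Such coefficients \(r\vec\pi^*\) preserve tightness.
Chains are tight, and we have seen that \(\theta\) sends the last face of \(\tau^+\) to a tight element.
By well-founded induction, \(\theta\) sends every cell to a tight element.
Hence \(\delta_n^\cM(c,\vec t) - (-1)^n\vec t^{\,*}c\) is tight for every \(n\)-chain \((c,\vec t)\).
The Morse reduction of a complex is a complex \cite[Theorem 1]{skoldberg06}, and \(\delta_0\delta^\cM_1 = \delta_0\delta_1^B=0\).
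So the uniqueness in Theorem \ref{thm:main} applies to the maps \((-1)^n\delta_n^\cM\).
\end{proof}

\subsection{Morse inequalities}

Let \(\#_xt\) count the occurrences of a variable \(x\) in \(t\).
Let \(d\) be zero or a prime such that \(\#_xl\equiv\#_xr \pmod d\) for all rules \(l\to r\) and all \(x\).
We have \(\#_x(\omega\vec\rho) = \sum_j\#_{x_j}\omega\cdot\#_x\rho_j\), and rewriting preserves \(\#_x\) modulo \(d\).
Therefore \(\partial_i(\omega)_{\vec\sigma}\mapsto\#_{x_i}\omega\) and \(\vec\alpha^*\mapsto1\) respect the relations of \(\cU_\bfL\).
They define a right \(\cU_\bfL\)-module \(\cZ_d\) with value \(\bbZ/d\bbZ\) at every object.
Put \(H_n = \Tor_n^{\cU_\bfL}(\cZ_d,\Omega_\bfL)\), and let \(s(H_n)\) be its least number of generators. Ranks are taken over \(\bbZ/d\bbZ\).

\begin{theorem}[\cite{ikebuchi26}]
Let \(S,\Sigma,R\) be finite, and let \(m_n\) be the number of \(n\)-chains. Then
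\[
m_n\ge s(H_n),\qquad \sum_{i=0}^n(-1)^{n-i}m_i \ge s(H_n) + \sum_{i=0}^{n-1}(-1)^{n-i}\rank H_i.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, the \(H_i\) are the homology of \(\cZ_d\otimes_{\cU_\bfL}F_\bullet\), a complex of free modules of ranks \(m_i\) over the principal ideal domain \(\bbZ/d\bbZ\).
Its \(n\)-cycles form a free module, whose rank \(z_n\) satisfies \(m_n\ge z_n\ge s(H_n)\).
By additivity of rank, \(\sum_{i=0}^n(-1)^{n-i}m_i = z_n + \sum_{i=0}^{n-1}(-1)^{n-i}\rank H_i\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{anick86}
D.~J. Anick.
On the homology of associative algebras.
\emph{Trans. Amer. Math. Soc.}, 296(2):641--659, 1986.

\bibitem{baader98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{brown92}
K.~S. Brown.
The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem.
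In \emph{Algorithms and Classification in Combinatorial Group Theory}, pages 137--163. Springer, 1992.

\bibitem{dk13}
V.~Dotsenko and A.~Khoroshkin.
Quillen homology for operads via Gr\"obner bases.
\emph{Doc. Math.}, 18, 2013. arXiv:1203.5053.

\bibitem{henry26}
S.~Henry.
Rewriting and presentations of quasicategories.
arXiv:2608.02529, 2026.

\bibitem{ikebuchi22}
M.~Ikebuchi.
A lower bound of the number of rewrite rules obtained by homological methods.
\emph{Log. Methods Comput. Sci.}, 18(3), 2022.

\bibitem{ikebuchi26}
M.~Ikebuchi.
Anick resolution for Lawvere theories from algebraic discrete Morse theory.
arXiv:2603.28382, 2026.

\bibitem{jp06}
M.~Jibladze and T.~Pirashvili.
Quillen cohomology and Baues--Wirsching cohomology of algebraic theories.
\emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 47(3):163--205, 2006.

\bibitem{joellenbeck05}
M.~J\"ollenbeck and V.~Welker.
Resolution of the residue class field via algebraic discrete Morse theory.
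arXiv:math/0501179, 2005.

\bibitem{kobayashi90}
Y.~Kobayashi.
Complete rewriting systems and homology of monoid algebras.
\emph{J. Pure Appl. Algebra}, 65(3):263--275, 1990.

\bibitem{mm16}
P.~Malbos and S.~Mimram.
Homological computations for term rewriting systems.
In \emph{1st International Conference on Formal Structures for Computation and Deduction (FSCD 2016)}, LIPIcs, Article 27, 2016.

\bibitem{malbosren}
P.~Malbos and I.~Ren.
Shuffle polygraphic resolutions for operads.
arXiv:2012.15718.

\bibitem{m72}
B.~Mitchell.
Rings with several objects.
\emph{Adv. Math.}, 8:1--161, 1972.

\bibitem{skoldberg06}
E.~Sk\"oldberg.
Morse theory from an algebraic viewpoint.
\emph{Trans. Amer. Math. Soc.}, 358(1):115--129, 2006.

\end{thebibliography}

\end{document}
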